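\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bam}{\overline{m}}

\begin{document}

\title[Boundary repulsion: a first order proof]{A first order proof of boundary repulsion\\ in the gradient theory of phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 49J45, 82B26; Secondary 35J20, 82B24.}

\keywords{Gradient theory of phase transitions, Development by $\Gamma$-convergence, Bogomolny identity, Riccati equation.}

\begin{abstract}
Bertini, Butt\`a, and Garroni computed the $\Gamma$-limit of the excess van der Waals energy of a planar interface pinned at logarithmic distance from a Dirichlet wall. The limit is a Dirichlet integral plus an exponential repulsion. We give a short, self-contained proof of their theorem under the same hypotheses. On each vertical section the excess energy is the squared norm of the forcing term in a Riccati equation. One integrating factor for this equation yields both compactness and the sharp constant of the repulsion, and the recovery sequence is given by an elementary formula. No constrained minimizers, projections, or spectral estimates are needed.
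\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:1}

In the gradient theory of phase transitions, an order parameter $u$ is assigned the free energy
\begin{equation}
\label{energy}
E_\eps(u)=\int\Big[\eps|\nabla u|^2+\frac1\eps V(u)\Big]\,\rmd r\,,\qquad V(u)=(1-u^2)^2\,.
\end{equation}
The optimal transition between the phases $\pm1$ follows the profile $\bam(y)=\tanh y$ on the length scale $\eps$. As $\eps\to0$ the energy $\Gamma$-converges to $\frac83$ times the area of the interface \cite{mm}, and boundary conditions add a surface term to this limit \cite{modica,ors}. At this order an interface lying on a wall where a pure phase is prescribed costs the same as one in the bulk. The force exerted by the wall only appears in a further term of the development by $\Gamma$-convergence \cite{ab}.

Bertini, Butt\`a, and Garroni \cite{bbg} identified that term in the following geometry. The domain is a quadrant, the phase $-1$ is prescribed on the horizontal side, and the datum on the vertical side pins the interface at height $\eps\ell_\eps$. They proved that the critical choice is $\ell_\eps=\frac12\log\eps^{-1}+\alpha+o(1)$. In this regime an interface at height $\eps(\ell_\eps+\phi(x))$ has, to leading order, the excess energy
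\begin{equation*}
\eps^2\int_0^{+\infty}\Big[\frac43\,\phi'(x)^2+16\,\rme^{-4\alpha}\rme^{-4\phi(x)}\Big]\,\rmd x\,.
\end{equation*}

Their proof, the only one we are aware of, is built on the curve of one-dimensional minimizers with a prescribed zero. These minimizers are known only implicitly, and are estimated together with two derivatives in the position of the zero. Vertical sections of $u$ are projected on this curve and the energy is expanded around the projection. The quadratic term is controlled through the spectral gap and ground state estimates of \cite{bbb}, while the constant $16$ is taken from \cite{bbbeq}.

The purpose of this paper is to replace that analysis with one first order identity. For a section $m$, the excess energy is the squared $L^2$-norm of $h=m'-(1-m^2)$. If $z$ is any real number and $v=m-\bam(\cdot-z)$, then
\begin{equation}
\label{intro-id}
\big(\cosh^2(y-z)\,v\big)'=\cosh^2(y-z)\,\big(h-v^2\big)\,.
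\end{equation}
Integrated starting from a zero of $m$, this identity bounds $v$ by $h$, and compactness follows. Integrated starting from the wall, it bounds $h$ from below. In the latter case the term $-v^2$ has the favourable sign and can be dropped, after which Schwarz's inequality produces the sharp constant. The resulting bound holds for every $m$ and every $z$ above the wall. The $\Gamma$-liminf inequality therefore involves no remainder, and does not require locating the approximating interfaces. For the $\Gamma$-limsup inequality we compose $\bam$ with an explicit change of variable that sends the wall to $-\infty$. Both terms of the energy of these profiles are bounded by the expected expressions, again without remainder.

We close with the sources of our tools and some related work. Writing the excess energy as a square is the classical device of Modica and Mortola \cite{mm} and of Bogomolny \cite{bog}. The linear operator $v\mapsto\bam'\,(v/\bam')'$ behind \eqref{intro-id} is the Darboux factor of the linearization at $\bam$, which is standard in the stability theory of kinks; see e.g.\ \cite{km}. Comparing a function with an optimal profile having the same zeros is familiar from the theory of metastability; see \cite{or}. From \cite{bbg} we keep the outline of the two-dimensional argument: interpolation between sections of low energy, lower semicontinuity combined with Fatou's lemma, and linear matching of the boundary datum on a strip of width $\eps$. Exponentially small interactions of layers in one dimension are studied in \cite{cp,bbbeq,bnn}. Second order $\Gamma$-limits for Dirichlet problems in smooth domains, at scales different from the present one, are computed in \cite{fkl}.

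\section{The main result}
\label{sec:2}

We use the setting of \cite{bbg}, with $V$ and $\bam$ as above. Throughout, $\eps$ runs along an arbitrary sequence tending to zero, and $\|\cdot\|$ is the norm of $L^2(\bb R)$. We write $\bam_z(y)=\bam(y-z)$ for $z\in\bb R$, and $\bam_\phi(x,y)=\bam(y-\phi(x))$ for a function $\phi$. The space $C([0,+\infty))$ carries the topology of locally uniform convergence.

Let $\chi(y)=\sgn(y)$. For $\ell>0$ we set
\begin{equation*}
\mc H=\{m\colon m-\chi\in L^2(\bb R),\ m'\in L^2(\bb R)\}\,,\qquad
\mc H_\ell=\{m\in\mc H\colon m=-1\text{ on }(-\infty,-\ell]\}\,.
\end{equation*}
Functions in $\mc H$ are continuous and tend to $\pm1$ at $\pm\infty$, so each of them has a zero. The energy of $m\in\mc H_\ell$ is
\begin{equation*}
\mc F_\ell(m)=\int_{-\ell}^{+\infty}\big[(m')^2+V(m)\big]\,\rmd y\,.
\end{equation*}

Let $X$ be the set of functions $u$ such that $u-\chi\in L^2((0,R)\times\bb R)$ for all $R>0$, with the metrizable topology of $L^2$-convergence on each of these strips. If $u\in X$ and $\partial_xu\in L^2((0,+\infty)\times\bb R)$, we always use the representative for which
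\begin{equation}
\label{holder}
\|u(x,\cdot)-u(x',\cdot)\|^2\le|x-x'|\int_0^{+\infty}\|\partial_xu(s,\cdot)\|^2\,\rmd s\qquad\forall\,x,x'\ge0\,.
\end{equation}
In particular, the trace $u(0,\cdot)$ is defined.

Fix $\ell_\eps>0$ and boundary data $w_\eps\in\mc H_{\ell_\eps}$. We call $u\in X$ \emph{admissible} if $\partial_xu\in L^2((0,+\infty)\times\bb R)$ and
\begin{equation*}
u(0,\cdot)=w_\eps\,,\qquad u(x,\cdot)\in\mc H_{\ell_\eps}\quad\text{for a.e.\ }x>0\,.
\end{equation*}
In \eqref{energy} we measure the height from the pinning point in units of $\eps$, subtract $\frac83$ per unit length, and divide by $\eps^2$. This gives
\begin{equation}
\label{Feps}
F_\eps(u)=\int_0^{+\infty}\Big\{\|\partial_xu(x,\cdot)\|^2+\eps^{-2}\Big[\mc F_{\ell_\eps}(u(x,\cdot))-\frac83\Big]\Big\}\,\rmd x
\end{equation}
for admissible $u$, and we put $F_\eps=+\infty$ on the rest of $X$.

For $\alpha\in\bb R\cup\{+\infty\}$ and $\phi\in C([0,+\infty))$ let
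\begin{equation*}
\mc G^\alpha(\phi)=\int_0^{+\infty}\Big[\frac43\,\phi'(x)^2+16\,\rme^{-4\alpha}\rme^{-4\phi(x)}\Big]\,\rmd x\,.
\end{equation*}
Here $\rme^{-\infty}=0$, and $\mc G^\alpha(\phi)=+\infty$ if $\phi$ is not locally absolutely continuous. Define $F^\alpha$ on $X$ by $F^\alpha(\bam_\phi)=\mc G^\alpha(\phi)$ if $\phi\in C([0,+\infty))$ and $\phi(0)=0$, and by $F^\alpha=+\infty$ on all other functions.

The next statement is \cite[Theorem~2.1]{bbg}, together with its extension to $\alpha=+\infty$ in \cite[Remark~2.2]{bbg} (we follow the numbering of the arXiv version).

\begin{theorem}
\label{main}
Suppose that $\ell_\eps-\frac12\log\eps^{-1}\to\alpha\in\bb R\cup\{+\infty\}$ and that
\begin{equation}
\label{datum}
\eps^{-1}\Big[\mc F_{\ell_\eps}(w_\eps)-\frac83\Big]\to0\,,\qquad w_\eps(0)\to0\,.
\end{equation}
\par\noindent\emph{(Compactness)} Whenever $\limsup_\eps F_\eps(u_\eps)<+\infty$, there is a precompact sequence $\phi_\eps$ in $C([0,+\infty))$ with $\phi_\eps(0)\to0$ and
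\begin{equation}
\label{close}
\|u_\eps-\bam_{\phi_\eps}\|_{L^2((0,R)\times\bb R)}\to0\qquad\forall\,R>0\,.
\end{equation}
Consequently, the functionals $F_\eps$ are equicoercive on $X$.
\par\noindent\emph{($\Gamma$-convergence)} $F^\alpha$ is the $\Gamma$-limit of $F_\eps$ in $X$. That is, for every $u\in X$:
\begin{itemize}
\item[(i)] \emph{($\Gamma$-liminf)} every sequence $u_\eps\to u$ satisfies $\liminf_\eps F_\eps(u_\eps)\ge F^\alpha(u)$;
\item[(ii)] \emph{($\Gamma$-limsup)} some sequence $u_\eps\to u$ satisfies $\lim_\eps F_\eps(u_\eps)=F^\alpha(u)$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof gives more than \eqref{close}: the sections of $u_\eps$ and $\bam_{\phi_\eps}$ are at distance $O(\sqrt\eps)$ uniformly in $x\ge0$, see \eqref{rate}. On the other hand, it bypasses the fine properties of constrained minimizers established in \cite{bbg}, and does not recover them. Like the theorem in \cite{bbg}, it concerns the quartic potential.
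\end{remark}

Section~\ref{sec:3} contains three one-dimensional lemmata. Compactness is deduced from the first in Section~\ref{sec:4}. The other two lead to the $\Gamma$-liminf and $\Gamma$-limsup inequalities in Section~\ref{sec:5}.

\section{One-dimensional problem}
\label{sec:3}

For $m\in\mc H$ we set $h[m]=m'-(1-m^2)$. This function is in $L^2(\bb R)$, because $m$ is bounded and $1-m^2=(\chi-m)(\chi+m)$ a.e. Expanding the square and using $2\int_{\bb R}m'(1-m^2)\,\rmd y=\frac83$, we get
\begin{equation}
\label{square}
\mc F_\ell(m)-\frac83=\|h[m]\|^2\qquad\forall\,m\in\mc H_\ell\,.
\end{equation}
In particular, both terms in \eqref{Feps} are nonnegative.

Let $m\in\mc H$, $z\in\bb R$, and $v=m-\bam_z$. Since $\bam_z'=1-\bam_z^2$, we have $v'+2\bam_zv=h[m]-v^2$. Multiplication by $\cosh^2(y-z)$ gives the identity announced in the Introduction,
\begin{equation}
\label{key}
\big(\cosh^2(y-z)\,v\big)'=\cosh^2(y-z)\,\big(h[m]-v^2\big)\,.
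\end{equation}
We first integrate it starting from a zero of $m$.

\begin{lemma}
\label{stability}
If $m\in\mc H$, $\|h[m]\|<\frac1{16}$, and $m(z)=0$, then
\begin{equation*}
\|m-\bam_z\|_{L^\infty}\le4\|h[m]\|\,,\qquad\|m-\bam_z\|\le4\|h[m]\|\,.
\end{equation*}
\end{lemma}

\begin{proof}
After a translation we may take $z=0$. With $h=h[m]$ and $v=m-\bam$, \eqref{key} reads
\begin{equation}
\label{duhamel}
v(y)=\int_0^y\frac{\cosh^2s}{\cosh^2y}\,\big(h-v^2\big)(s)\,\rmd s\,.
\end{equation}
For $s$ between $0$ and $y$ the quotient is at most $k(|y-s|)$, where $k(t)=4\rme^{-2t}$ has norm $2$ both in $L^1(0,+\infty)$ and in $L^2(0,+\infty)$. Hence $M(r)=\max_{|y|\le r}|v(y)|$ satisfies
\begin{equation*}
M(r)\le2\|h\|+2M(r)^2\qquad\forall\,r\ge0\,.
\end{equation*}
As $\|h\|<\frac1{16}$, this excludes the value $M(r)=\frac14$. Since $M$ is continuous and $M(0)=0$, we have $M<\frac14$ everywhere, and the same inequality then gives $M\le4\|h\|$. Finally, Young's convolution inequality, applied to \eqref{duhamel} on each half-line, yields
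\begin{equation*}
\|v\|\le2\|h-v^2\|\le2\|h\|+\tfrac12\|v\|\,.
\end{equation*}
Since $v\in L^2(\bb R)$, the second bound follows.
\end{proof}

Next we integrate \eqref{key} starting from the wall. Here $h[m]$ need not be small, and $z$ need not be a zero of $m$.

\begin{lemma}
\label{wall}
For every $m\in\mc H_\ell$ and every $z>-\ell$,
\begin{equation}
\label{wall1}
m(z)+\frac12\le\|h[m]\|\,\Big(\int_0^{\ell+z}\cosh^4s\,\rmd s\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\ell+z$ and $v=m-\bam_z$. The function $\cosh^2(y-z)\,v(y)$ equals $m(z)$ at $y=z$. At $y=-\ell$ it equals $(\tanh T-1)\cosh^2T=-\rme^{-T}\cosh T\le-\frac12$. Integrating \eqref{key} over $(-\ell,z)$ and discarding $-v^2$, we obtain
\begin{equation*}
m(z)+\frac12\le\int_{-\ell}^z\cosh^2(y-z)\,h[m](y)\,\rmd y\,.
\end{equation*}
It remains to apply Schwarz's inequality.
\end{proof}

We now exhibit profiles that match this bound asymptotically. One has $\bam_a=\frac{q-1}{q+1}$ with $q=\rme^{2(y-a)}$, and the condition at the wall becomes $q(-\ell)=0$. As in the method of images, we enforce it by subtracting from $q$ its reflection about $-\ell$. This amounts to setting, for $a\in\bb R$ and $y>-\ell$,
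\begin{equation}
\label{profile}
p^\ell_a(y)=\bam\big(Y_\ell(y)-a\big)\,,\qquad Y_\ell(y)=y+\frac12\log\big(1-\rme^{-4(y+\ell)}\big)\,.
\end{equation}
For $y\le-\ell$ we let $p^\ell_a(y)=-1$.

\begin{lemma}
\label{upper}
For all $\ell>0$ and $a\in\bb R$, we have $p^\ell_a\in\mc H_\ell$ and
\begin{equation*}
\|h[p^\ell_a]\|^2\le16\,\rme^{-4(\ell+a)}\,,\qquad\|\partial_ap^\ell_a\|^2\le\frac43\,.
\end{equation*}
\end{lemma}

\begin{proof}
For $t=y+\ell>0$ we compute
\begin{equation*}
q:=\rme^{2(Y_\ell-a)}=2\rme^{-2(\ell+a)}\sinh 2t\,,\qquad Y_\ell'-1=\frac{\rme^{-2t}}{\sinh2t}\,.
\end{equation*}
Thus $p^\ell_a=\frac{q-1}{q+1}$ is smooth on $[-\ell,+\infty)$ and equals $-1$ at $-\ell$, while $1-p^\ell_a$ and its derivative decay exponentially. So $p^\ell_a\in\mc H_\ell$. Since $\bam'(Y_\ell-a)=4q/(1+q)^2\le4q$,
\begin{equation*}
0\le h[p^\ell_a]=\bam'(Y_\ell-a)\,(Y_\ell'-1)\le8\,\rme^{-2(\ell+a)}\rme^{-2t}\,.
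\end{equation*}
Squaring and integrating over $t>0$ gives the first bound. For the second, $Y_\ell$ maps $(-\ell,+\infty)$ onto $\bb R$ with $Y_\ell'\ge1$, whence
\begin{equation*}
\|\partial_ap^\ell_a\|^2=\int_{-\ell}^{+\infty}\bam'(Y_\ell-a)^2\,\rmd y\le\int_{-\ell}^{+\infty}\bam'(Y_\ell-a)^2\,Y_\ell'\,\rmd y=\|\bam'\|^2=\frac43\,.\qedhere
\end{equation*}
\end{proof}

\section{Compactness}
\label{sec:4}

We begin with the boundary datum. By \eqref{datum} and \eqref{square}, $\|h[w_\eps]\|=o(\sqrt\eps)$. Let $\zeta_\eps$ be any zero of $w_\eps$. For small $\eps$, Lemma~\ref{stability} gives $|\tanh\zeta_\eps|=|\bam_{\zeta_\eps}(0)|\le|w_\eps(0)|+4\|h[w_\eps]\|$. To summarize,
\begin{equation}
\label{zeta}
\|h[w_\eps]\|=o(\sqrt\eps)\,,\qquad w_\eps(\zeta_\eps)=0\,,\qquad\zeta_\eps\to0\,.
\end{equation}
We shall also use that
\begin{equation}
\label{rho}
\|\bam_a-\bam_b\|=\rho(|a-b|)\,,\qquad\text{where}\quad\rho(t)=\|\bam-\bam_t\|\,.
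\end{equation}
The function $\rho$ is an increasing homeomorphism of $[0,+\infty)$. Indeed, it is Lipschitz because $\bam'\in L^2(\bb R)$, and as $t$ goes from $0$ to $+\infty$ the function $\bam-\bam_t$ increases strictly from $0$ to $\bam+1\notin L^2(\bb R)$.

\begin{proof}[Proof of Theorem~\ref{main}: compactness]
Disregarding finitely many terms, we may assume that $F_\eps(u_\eps)\le K$ for some $K>0$, and that $\|h[w_\eps]\|\le\sqrt{K\eps}<\frac1{16}$. By \eqref{square},
\begin{equation*}
\int_0^{+\infty}\|h[u_\eps(x,\cdot)]\|^2\,\rmd x\le K\eps^2\,.
\end{equation*}
Hence each interval $I_j=[j\eps,(j+1)\eps]$, $j=0,1,\dots$, contains a point $x_j$ such that $u_\eps(x_j,\cdot)\in\mc H$ and $\|h[u_\eps(x_j,\cdot)]\|\le\sqrt{K\eps}$. Let $z_j$ be a zero of this section. For $j=0$ we choose $x_0=0$ and $z_0=\zeta_\eps$. Define $\phi_\eps$ to be affine on each $I_j$, with $\phi_\eps(j\eps)=z_j$. Then $\phi_\eps(0)=\zeta_\eps\to0$.

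If $x\in I_j$ and $i\in\{j,j+1\}$, then $|x-x_i|\le2\eps$, so \eqref{holder} and Lemma~\ref{stability} give
\begin{equation*}
\|u_\eps(x,\cdot)-\bam_{z_i}\|\le(\sqrt2+4)\sqrt{K\eps}\,.
\end{equation*}
The function $\bam_{\phi_\eps(x)}$ lies pointwise between $\bam_{z_j}$ and $\bam_{z_{j+1}}$. Its squared distance from $u_\eps(x,\cdot)$ is therefore at most the sum of theirs. As $2(\sqrt2+4)^2<64$, we conclude that
\begin{equation}
\label{rate}
\sup_{x\ge0}\|u_\eps(x,\cdot)-\bam_{\phi_\eps(x)}\|\le8\sqrt{K\eps}\,,
\end{equation}
which implies \eqref{close}.

By \eqref{holder}, \eqref{rho}, and \eqref{rate},
\begin{equation*}
|\phi_\eps(x)-\phi_\eps(x')|\le\rho^{-1}\big(\sqrt{K|x-x'|}+16\sqrt{K\eps}\,\big)\qquad\forall\,x,x'\ge0\,.
\end{equation*}
Since $\eps\to0$, $\phi_\eps(0)\to0$, and each $\phi_\eps$ is continuous, the sequence is equicontinuous and bounded on compact intervals. By the Arzel\`a--Ascoli theorem it is precompact. If $\phi_\eps\to\phi$ along a subsequence, then $\phi(0)=0$, and \eqref{rho} and \eqref{rate} show that $u_\eps\to\bam_\phi$ in $X$ along that subsequence. This proves equicoercivity.
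\end{proof}

\section{$\Gamma$-convergence}
\label{sec:5}

In both parts of the proof, the assumption on $\ell_\eps$ is used in the form $\eps^{-2}\rme^{-4\ell_\eps}\to\rme^{-4\alpha}$.

\begin{proof}[Proof of Theorem~\ref{main}: $\Gamma$-liminf]
Let $u_\eps\to u$ in $X$, with $\liminf_\eps F_\eps(u_\eps)<+\infty$. We pass to a subsequence along which this lower limit is a limit and $u_\eps\to u$ almost everywhere. By Section~\ref{sec:4}, $u=\bam_\phi$ with $\phi$ continuous and $\phi(0)=0$.

The derivatives $\partial_xu_\eps$ are bounded in $L^2((0,+\infty)\times\bb R)$, so they converge weakly in this space to $\partial_xu$. In particular, for a.e.\ $y$ the function $x\mapsto\tanh(y-\phi(x))$ belongs to $H^1(0,R)$ for all $R$. On $[0,R]$ it stays in a compact subset of $(-1,1)$, hence $\phi\in H^1(0,R)$ and $\partial_xu=-\phi'(x)\,\bam'(y-\phi(x))$. Weak lower semicontinuity of the norm gives
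\begin{equation}
\label{gradient}
\liminf_{\eps\to0}\int_0^{+\infty}\|\partial_xu_\eps(x,\cdot)\|^2\,\rmd x\ge\frac43\int_0^{+\infty}\phi'(x)^2\,\rmd x\,.
\end{equation}
This settles the case $\alpha=+\infty$.

Let $\alpha\in\bb R$. By Fubini's theorem, almost every $x$ has the following two properties: $u_\eps(x,\cdot)\in\mc H_{\ell_\eps}$ for all $\eps$, and $u_\eps(x,z)\to\bam(z-\phi(x))$ for a.e.\ $z$. Fix such $x$ and $z$. Since $\int_0^T\cosh^4s\,\rmd s\sim\rme^{4T}/64$ as $T\to+\infty$, Lemma~\ref{wall} yields
\begin{equation*}
\bam(z-\phi(x))+\frac12\le\frac18\,\rme^{2(\alpha+z)}\,\liminf_{\eps\to0}\eps^{-1}\|h[u_\eps(x,\cdot)]\|\,.
\end{equation*}
The lower limit does not depend on $z$. Letting $z\to\phi(x)$ and squaring, we find
\begin{equation*}
\liminf_{\eps\to0}\eps^{-2}\|h[u_\eps(x,\cdot)]\|^2\ge16\,\rme^{-4\alpha}\rme^{-4\phi(x)}\qquad\text{for a.e.\ }x>0\,.
\end{equation*}
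We integrate in $x$ using Fatou's lemma and add \eqref{gradient}. In view of \eqref{square}, the result is $\liminf_\eps F_\eps(u_\eps)\ge\mc G^\alpha(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: $\Gamma$-limsup]
By part (i), it suffices to find $u_\eps\to u$ with $\limsup_\eps F_\eps(u_\eps)\le F^\alpha(u)$. If $F^\alpha(u)=+\infty$ we take $u_\eps=u$. Let then $u=\bam_\phi$, with $\phi(0)=0$ and $\mc G^\alpha(\phi)<+\infty$. We first assume that $\rme^{-4\phi}$ is integrable, which is automatic for $\alpha\in\bb R$.

With $\zeta_\eps$ as in \eqref{zeta}, set $a_\eps=Y_{\ell_\eps}(\zeta_\eps)$ and $g_\eps=p^{\ell_\eps}_{a_\eps}$. By \eqref{profile}, $a_\eps\to0$ and $g_\eps(\zeta_\eps)=0$. We define
\begin{equation*}
u_\eps(x,\cdot)=
\begin{cases}
\big(1-\frac x\eps\big)\,w_\eps+\frac x\eps\,g_\eps&\text{if }0\le x\le\eps\,,\\[3pt]
p^{\ell_\eps}_{a_\eps+\phi(x-\eps)}&\text{if }x\ge\eps\,.
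\end{cases}
\end{equation*}
The two expressions agree at $x=\eps$, and $u_\eps$ is admissible by Lemma~\ref{upper}. By the same lemma and \eqref{square}, the region $x>\eps$ contributes to $F_\eps(u_\eps)$ at most
\begin{equation*}
\int_0^{+\infty}\Big[\frac43\,\phi'(x)^2+16\,\eps^{-2}\rme^{-4(\ell_\eps+a_\eps)}\rme^{-4\phi(x)}\Big]\,\rmd x\,,
\end{equation*}
and this quantity converges to $\mc G^\alpha(\phi)$.

To treat the strip $x<\eps$, let $\delta_\eps=\|h[w_\eps]\|+\|h[g_\eps]\|$. By \eqref{zeta} and Lemma~\ref{upper}, $\delta_\eps=o(\sqrt\eps)$. Since $w_\eps$ and $g_\eps$ both vanish at $\zeta_\eps$, Lemma~\ref{stability} shows that, for small $\eps$, the $L^2$ and $L^\infty$ norms of $w_\eps-g_\eps$ are at most $4\delta_\eps$. For $t\in[0,1]$, the function
\begin{equation*}
h[(1-t)w_\eps+tg_\eps]=(1-t)\,h[w_\eps]+t\,h[g_\eps]-t(1-t)(w_\eps-g_\eps)^2
\end{equation*}
thus has $L^2$-norm at most $\delta_\eps+4\delta_\eps^2$. As $\partial_xu_\eps=(g_\eps-w_\eps)/\eps$ in the strip, its contribution is bounded by
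\begin{equation*}
\eps^{-1}\big[16\,\delta_\eps^2+(\delta_\eps+4\delta_\eps^2)^2\big]\to0\,.
\end{equation*}
Hence $\limsup_\eps F_\eps(u_\eps)\le\mc G^\alpha(\phi)$. By equicoercivity $u_\eps$ is precompact in $X$. Moreover, $Y_{\ell_\eps}(y)\to y$ implies that $u_\eps\to\bam_\phi$ pointwise on $(0,+\infty)\times\bb R$. Therefore $u_\eps\to\bam_\phi$ in $X$.

It remains to remove the integrability assumption when $\alpha=+\infty$. Let $\phi_n=\phi$ on $[0,n]$ and $\phi_n(x)=\phi(n)+\log(x/n)$ for $x>n$. Then $\rme^{-4\phi_n}$ is integrable, $\bam_{\phi_n}\to\bam_\phi$ in $X$, and $\mc G^{+\infty}(\phi_n)\le\mc G^{+\infty}(\phi)+\frac4{3n}$. Since $X$ is metrizable, a diagonal choice among the sequences constructed for the $\phi_n$ gives the required sequence for $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} G.~Anzellotti, S.~Baldo: \emph{Asymptotic development by $\Gamma$-convergence.} Appl. Math. Optim. \textbf{27} (1993), 105--123.

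\bibitem{bnn} G.~Bellettini, A.-H.~Nayam, M.~Novaga: \emph{$\Gamma$-type estimates for the one-dimensional Allen--Cahn's action.} Asymptot. Anal. \textbf{94} (2015), 161--185.

\bibitem{bbb} L.~Bertini, S.~Brassesco, P.~Butt\`a: \emph{Soft and hard wall in a stochastic reaction diffusion equation.} Arch. Ration. Mech. Anal. \textbf{190} (2008), 307--345.

\bibitem{bbbeq} L.~Bertini, S.~Brassesco, P.~Butt\`a: \emph{Dobrushin states in the $\phi^4_1$ model.} Arch. Ration. Mech. Anal. \textbf{190} (2008), 477--516.

\bibitem{bbg} L.~Bertini, P.~Butt\`a, A.~Garroni: \emph{Boundary effects in the gradient theory of phase transitions.} SIAM J. Math. Anal. \textbf{44} (2012), 926--945; arXiv:1101.0475.

\bibitem{bog} E.B.~Bogomolny: \emph{The stability of classical solutions.} Sov. J. Nucl. Phys. \textbf{24} (1976), 449--454.

\bibitem{cp} J.~Carr, R.L.~Pego: \emph{Metastable patterns in solutions of $u_t=\eps^2u_{xx}-f(u)$.} Comm. Pure Appl. Math. \textbf{42} (1989), 523--576.

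\bibitem{fkl} I.~Fonseca, L.~Kreutz, G.~Leoni: \emph{Second-order $\Gamma$-limit for the Cahn--Hilliard functional with Dirichlet boundary conditions, I and II.} arXiv:2501.10452 and arXiv:2501.09036.

\bibitem{km} M.~Kowalczyk, Y.~Martel: \emph{Kink dynamics under odd perturbations for $(1+1)$-scalar field models with one internal mode.} arXiv:2203.04143.

\bibitem{modica} L.~Modica: \emph{Gradient theory of phase transitions with boundary contact energy.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 487--512.

\bibitem{mm} L.~Modica, S.~Mortola: \emph{Un esempio di $\Gamma^-$-convergenza.} Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

\bibitem{or} F.~Otto, M.G.~Reznikoff: \emph{Slow motion of gradient flows.} J. Differential Equations \textbf{237} (2007), 372--420.

\bibitem{ors} N.C.~Owen, J.~Rubinstein, P.~Sternberg: \emph{Minimizers and gradient flows for singularly perturbed bi-stable potentials with a Dirichlet condition.} Proc. Roy. Soc. London Ser. A \textbf{429} (1990), 505--532.

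\end{thebibliography}

\end{document}
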